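# Equivalent martingale measures for prices that are not semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coviello, Di Girolami and Russo proposed a pricing theory for non-semimartingale assets. It rests on equivalent measures under which a restricted class of strategies has zero expected gain, and they asked whether such measures exist. We construct them for stochastic volatility models perturbed by noise of Hölder regularity above 1/2. These include the mixed fractional Black–Scholes model for every H > 1/2. Strategies may use the spot, its running maximum and minimum, and finitely many running averages in real time, together with all information available at finitely many fixed dates. One measure gives all European, barrier, lookback and Asian options, of every strike and maturity, their prices in the unperturbed model. The theorem fails at Hölder exponent 1/2, and it fails for infinitely many averages. We also show that every process with conditional full support has a martingale measure for strategies subject to any fixed positive delay.

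## 1. The problem and previous results

If simple strategies admit no free lunch with vanishing risk, a locally bounded price is a semimartingale [DS]. Other frictionless models therefore require restricted strategies. The standard example is the mixed fractional Black–Scholes model

$$S_t=\exp(W_t-t/2+B^H_t),$$

where $B^H$ is a fractional Brownian motion independent of the Brownian motion $W$. For $1/2<H\le 3/4$, this process has the Black–Scholes quadratic variation but is not a semimartingale [Ch1].

Coviello, Di Girolami and Russo [CDR] define gains by the forward integral

$$\Gamma_t(h)=\int_0^t h\,d^-S=\lim_{\varepsilon\downarrow0}\int_0^t h_s\,\frac{S_{(s+\varepsilon)\wedge1}-S_s}{\varepsilon}\,ds,$$

with the limit taken in probability. Given a linear space $\mathcal A$ of strategies, they call $Q\sim P$ an *$\mathcal A$-martingale measure* if $E_Q\Gamma_t(h)=0$ for all $h\in\mathcal A$ and all $t$. Their pricing formula assumes that such a measure exists. At the end of their Section 4 they ask whether one exists when $S$ has full support and gains are continuous functionals of the path. Their main example consists of strategies depending on the spot, maximum, minimum and average.

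The closest known results are of three kinds.

* **Absence of exact arbitrage.** Bender, Sottinen and Valkeila [BSV1] proved this for the strategies just described; see also [CDR, SV]. It is also known for strategies with a minimal waiting time [Ch2, JPS], and for simple strategies in models perturbed by Hölder noise [B]. These results give no pricing measure. Moreover, approximate arbitrage exists in the mixed model for $1/2<H<3/4$ when the observation dates may be refined [BSV2, §3].

* **Abstract criteria.** Cuchiero, Klein and Teichmann [CKT] and Ichiba and Shi [IS] show that a pricing measure exists exactly when a suitable closure of the gains contains no free lunch. This leaves the condition to be checked in a given model. Rich strategy classes lead back to semimartingales [IS, AS]. Specially constructed non-semimartingales with Brownian marginals appear in [FWY].

* **Frictions.** Under conditional full support, Guasoni, Rásonyi and Schachermayer [GRS] find an equivalent martingale measure for a process close to $S$. This solves the problem with transaction costs. Dolinsky and Zouari [DZ] study delayed trading in the Black–Scholes model.

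To my knowledge, the existence of an $\mathcal A$-martingale measure in the mixed model with $H\le3/4$ has not previously been proved, even for strategies $\varphi(t,S_t)$.

## 2. Results

Time runs over $[0,1]$ and prices are discounted. Let $(\mathcal E_t)$ be a filtration, $B$ an $(\mathcal E_t)$-Brownian motion, and $\sigma>0$ and $Z$ continuous $(\mathcal E_t)$-adapted processes with $Z_0=0$. Let $W$ be a Brownian motion independent of $\mathcal E_1$, and let $\mathcal F_t$ be the completion of $\mathcal E_t\vee\sigma(W_s:s\le t)$. For $|\rho|<1$ and $s_0>0$, put

$$S^\circ_t=s_0\exp\Big(\int_0^t\sigma\,\big(\rho\,dB+\sqrt{1-\rho^2}\,dW\big)-\frac12\int_0^t\sigma^2ds\Big),\qquad S_t=S^\circ_te^{Z_t}.$$

The only further assumption is:

**(H)** Almost every path of $Z$ is Hölder continuous of some order greater than $1/2$.

The noise $Z$ need not be Gaussian and may depend on $B$ and $\sigma$. The reference price $S^\circ$ may, for example, be Black–Scholes or rough Bergomi. By (H), $[S]_t=\int_0^t\sigma_s^2S_s^2\,ds$.

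Fix real numbers $\lambda_1<\dots<\lambda_q$, with $q\ge1$, and dates $0=t_0<\dots<t_J=1$. The *state* of a price path is $Y_t(S)=(S_t,M_t,m_t,V_t^1,\dots,V_t^q)$, where

$$M_t=\max_{s\le t}S_s,\qquad m_t=\min_{s\le t}S_s,\qquad V^k_t=\int_0^te^{\lambda_ks}S_s\,ds .$$

Let $\mathcal A$ be the linear span of the strategies

$$h_t=\varphi(t,Y_t(S))\,1_{(s,s']}(t),\qquad t_j\le s<s'\le t_{j+1},\tag{1}$$

where $\varphi$ is an $\mathcal F_{t_j}$-measurable random element of $C^1([0,1]\times\mathbb R^{3+q})$. Let $\mathcal A_{\rm pol}$ be the span of those for which $\varphi$ and its first derivatives have a deterministic polynomial bound. Call $h$ *admissible* if the process $\Gamma(h)$ is bounded below by a constant.

**Theorem 1.** *Under (H) there is a probability measure $Q\sim P$ with the following properties.*

*(a) For every $t\in[0,1]$, the law of $(Y_{t\wedge t_j}(S))_{j\le J}$ under $Q$ equals the law of $(Y_{t\wedge t_j}(S^\circ))_{j\le J}$ under $P$.*

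*(b) $E_Q\Gamma_t(h)\le0$ for every admissible $h\in\mathcal A$ and every $t$.*

*(c) If $\sigma$ is bounded, then $Q$ is an $\mathcal A_{\rm pol}$-martingale measure.*

By (b), $E_Q$ is nonpositive on the weak-star closure of the bounded claims that can be superreplicated from zero capital. So the market has no free lunch in the sense of Kreps, and in particular none with vanishing or bounded risk.

By (a), the mixed fractional model has an equivalent measure that reproduces the Black–Scholes price of every option on the state, at every maturity. In particular $W+B^H$, for $H>1/2$, is a weak Brownian motion of order one in the sense of [FWY] under an equivalent measure.

The next theorem shows that the Hölder threshold and the finiteness of $q$ are needed.

**Theorem 2.** *Let $S_t=\exp(W_t-t/2+Z_t)$.*

*(i) If $Z_t=\sqrt t$, no $Q\ll P$ gives zero expected gains at all times to all strategies $\varphi(t,S_t)$ with $\varphi\in C_c^\infty(\mathbb R\times(0,\infty))$.*

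*(ii) Let $Z$ satisfy (H) and let $J=1$. If a single $Q\sim P$ satisfies Theorem 1(c) for every $q$, with $\lambda_k=k-1$, then $S$ is a $Q$-martingale in its own filtration. Hence no such $Q$ exists for $Z=B^H$ with $1/2<H\le3/4$.*

The price in (i) has full support and the Black–Scholes quadratic variation. Thus the question in [CDR] has a negative answer under its stated hypotheses alone, while Theorem 1 answers it positively for the models that motivated it.

If all information is delayed, neither a Brownian component nor quadratic variation is needed. A continuous adapted process with values in an open set $O\subset\mathbb R^d$ has *conditional full support* if the following holds for each $s<1$: almost surely, its conditional law on $[s,1]$ given $\mathcal F_s$ charges every neighbourhood of every continuous $O$-valued path starting at $S_s$.

**Theorem 3.** *Let $S$ have conditional full support in an arbitrary filtration $(\mathcal F_t)$, and let $\tau>0$. There is $Q\sim P$ such that $E_Q\Gamma_t(h)=0$ for all $t$ whenever $h$ is left-continuous, $h_t$ is $\mathcal F_{(t-\tau)^+}$-measurable, and $h$ and its total variation are bounded by a constant.*

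This applies to $\exp(B^H)$ for every $H\in(0,1)$, since that process has conditional full support [GRS].

Theorem 1 does not cover $|\rho|=1$, local volatility, or arbitrary hindsight factors in the sense of [BSV1]. No integrability of $dQ/dP$ beyond $L^1$ is claimed.

**Method.** Cameron–Martin shifts make the noise arbitrarily small in Hölder norm but cannot remove it. We show that the resulting approximate solutions, suitably truncated, have *increasing* state marginals (Lemma 5). Each increment is then the family of marginals of a *positive*, absolutely continuous measure (Lemma 6). The sum of these measures is an exact solution.

## 3. A statement on path space

Let $\mathcal C$ be the space of continuous paths on $[0,1]$ starting at $0$. Write $\|\cdot\|_\alpha$ for the Hölder seminorm, $\|k\|_H^2=\int_0^1\dot k^2ds$ for the Cameron–Martin norm, $P_f$ for the law of $W+f$, and $\mu(G)=\int G\,d\mu$.

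Fix $c>0$ and $T\in C^1[0,1]$ with $T'>0$. For $\omega\in\mathcal C$, let $\overline\omega$ and $\underline\omega$ be the running maximum and minimum, and set

$$U_t(\omega)=(\omega_t,\overline\omega_t,\underline\omega_t,I_t(\omega)),\qquad I_t(\omega)=\Big(\int_0^te^{\lambda_kT(s)+c\omega_s}\,dT(s)\Big)_{k\le q}.$$

Let $\mathcal G$ be the linear span of the functionals

$$f(U_t),\qquad \int_0^1f(s,U_s)\,d\overline\omega_s,\qquad \int_0^1f(s,U_s)\,d(-\underline\omega_s),\tag{2}$$

where $t\in[0,1]$ and $f\ge0$ is bounded and continuous. Each $G\in\mathcal G$ is continuous on $\mathcal C$ and satisfies $|G(\omega)|\le C(1+\|\omega\|_\infty)$.

**Proposition 4.** *Let $y\in\mathcal C$ be Hölder of every order below $1/2$, and let $z\in\mathcal C$ be Hölder of some order above $1/2$. There is a probability measure $Q\sim P_{y+z}$ with $Q(G)=P_y(G)$ for all $G\in\mathcal G$.*

Choose $\alpha\in(1/2,1)$ strictly below a Hölder exponent of $z$. Put

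$$\eta=\frac{\alpha-1/2}{5q+6},\qquad \beta=\frac12-\eta,\qquad\gamma=\frac12+\eta,$$

and, for $R\geq 1$,

$$K_R=\{\omega\in\mathcal C:\ \|\omega\|_\beta\le R,\quad \overline\omega_t-\underline\omega_t\ge t^\gamma/R\ \text{ for all }t\}.$$

For every $\beta$-Hölder $f\in\mathcal C$,

$$P_f(K_R)\uparrow1\qquad(R\to\infty).\tag{3}$$

Indeed, $P(|W_t+f_t|\le t^\gamma)\le t^\eta$. Apply Borel–Cantelli along $t=2^{-n}$ and use that the range is nondecreasing.

For finite measures on $\mathcal C$, write $\nu\preceq\mu$ if $\nu(f(U_t))\le\mu(f(U_t))$ for all $t$ and all Borel $f\ge0$. It suffices to check this for $t>0$ and bounded continuous $f$.

## 4. Comparison of marginals

The two measures in the next lemma may be mutually singular. The bound is uniform down to $t=0$.

**Lemma 5.** *For every $R\ge1$ there are $C,\delta_0>0$ such that, whenever $\zeta,\zeta'\in\mathcal C$ and $\|\zeta\|_\alpha,\|\zeta'\|_\alpha\le\delta\le\delta_0$,*

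$$1_{K_R}P_{y+\zeta}\ \preceq\ e^{C\delta}\,1_{K_{2R}}P_{y+\zeta'}.$$

*Proof.* Fix $t\in(0,1]$ and put $\xi=\zeta-\zeta'$. We will replace $\xi$ by a Cameron–Martin function without changing the state at time $t$. Constants $C$ depend only on $R,\alpha,y,c,T$ and the $\lambda_k$. We take $\delta$ small in terms of these constants.

**Step 1: localisation.** Put

$$r=\frac{t^\gamma}{20R},\qquad N=\lceil t(R/r)^{1/\beta}\rceil,\qquad \ell=\frac tN .$$

Since $\beta>2/5$, we have $N\le Ct^{-5\eta}$. Since $\alpha-\gamma=5(q+1)\eta$, it follows that

$$N^{q+1}t^{\alpha-\gamma}\le C.\tag{4}$$

Divide $[0,t]$ into cells $[(i-1)\ell,i\ell]$, $1\le i\le N$. The functions

$$\psi_a(\omega)=\prod_{i=1}^N\big(1-|\omega_{i\ell}/r-a_i|\big)^+,\qquad a\in\mathbb Z^N,$$

sum to one. Fix $a$ such that $\psi_a$ does not vanish identically on $K_R$. Put $a^+=\max a_i$ and $a^-=\min a_i$.

If $\omega\in K_R$ and $\psi_a(\omega)>0$, then $|\omega-ra_i|<2r$ on cell $i$, because $R\ell^\beta\le r$. Hence $|a_{i+1}-a_i|<3$. Also $a^+-a^->16$, because the range of $\omega$ on $[0,t]$ is at least $20r$.

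Call cell $i$ *high* if $a_i\ge a^+-4$ and *low* if $a_i\le a^-+4$. A high cell and a low cell are neither equal nor adjacent. We can therefore fix a *middle* cell that is neither high nor low. We can also fix a smooth function $u:[0,t]\to[-1,1]$ that equals $1$ on high cells and $-1$ on low cells, with $|u'|\le C/\ell$ and $|u''|\le C/\ell^2$.

Let $\mathcal T\subset[0,t]$ be a finite set containing all cell endpoints. Define $U_t^{\mathcal T}$ like $U_t$, with the maximum and minimum taken over $\mathcal T$. For $\theta=(\theta_+,\theta_-)\in\mathcal T^2$, let $\Omega_\theta$ be the set of paths whose maximum over $\mathcal T$ is attained only at $\theta_+$ and whose minimum over $\mathcal T$ is attained only at $\theta_-$. These sets are disjoint, and their union has full $P_{y+\zeta}$-measure. Fix $\theta$ and put

$$K^{a,\theta}=K_R\cap\{\psi_a>0\}\cap\Omega_\theta .$$

**Step 2: a substitute for $\xi$.** Let $\Theta=\{0,\theta_+,\theta_-,t\}$ and $d(s)=\operatorname{dist}(s,\Theta)$. Let $L$ be the piecewise linear interpolation of $\xi$ at $\Theta$. Since $\|\xi\|_\alpha\le2\delta$, we have $|L-\xi|\le4\delta d^\alpha$ on $[0,t]$. Define

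$$k=L-4\delta\,u\,d^\alpha\quad\text{on }[0,t],$$

and let $k$ be constant after $t$. Then

$$k=\xi\text{ on }\Theta,\qquad k\le\xi\text{ on high cells},\qquad k\ge\xi\text{ on low cells},\tag{5}$$

and $|k-\xi|\le8\delta t^\alpha$ on $[0,t]$.

The interval $[0,t]$ splits into at most six intervals, on each of which $d(s)=|s-p|$ for an endpoint $p\in\Theta$. Since $d\le N\ell$, on each of them

$$|\dot k|\le C\delta Nd^{\alpha-1},\qquad|\ddot k|\le C\delta N^2d^{\alpha-2}.$$

Thus $\|k\|_H\le C\delta Nt^{\alpha-1/2}$ and $\|k\|_\gamma\le C\delta Nt^{\alpha-\gamma}$.

For a $\beta$-Hölder path $w$, define $\int\dot k\,dw$ by integrating by parts against $w-w_p$ on each interval. The integrals converge because $\alpha+\beta-1=\alpha-\gamma>0$. The result is bounded by $C\delta N^2t^{\alpha-\gamma}\|w\|_\beta$, and for Brownian $w$ it agrees almost surely with the Wiener integral. By (4), the function $g=k$ satisfies

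$$\|g\|_H+\|g\|_\gamma\le C\delta,\qquad\Big|\int\dot g\,dw\Big|\le C\delta\|w\|_\beta .\tag{6}$$

For $\omega\in K^{a,\theta}$, put $\omega^1=\omega+k-\xi$.

**Step 3: restoring the averages.** In the middle cell choose symmetric tent functions $b_1,\dots,b_q$ of height one, ordered from left to right. Take their supports to have length $\ell/(2q)$ and mutual distance at least $\ell/(2q)$. Write $x\cdot b=\sum_l x_lb_l$, and let

$$\Delta(s_1,\dots,s_q)=\det\big(e^{\lambda_iT(s_l)}\big)_{i,l}.$$

On $[0,1]^q$,

$$C^{-1}\prod_{i<l}|s_l-s_i|\le|\Delta(s)|\le C\prod_{i<l}|s_l-s_i|,\tag{7}$$

and $\Delta$ has constant sign on increasing tuples. To see this, divide $\Delta$ by the Vandermonde determinant of the $T(s_l)$. The quotient is a determinant of divided differences and extends continuously to $[0,1]^q$. It never vanishes, because by Rolle's theorem a nonzero combination of $q$ distinct real exponentials has at most $q-1$ zeros, counted with multiplicity.

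For a continuous path $w$, put $F_w(x)=I_t(w+x\cdot b)$. The $l$-th column of $DF_w(x)$ is $(\int e^{\lambda_iT}d\nu_l)_i$, where

$$\nu_l=c\,b_l\,e^{c(w+x\cdot b)}\,dT.$$

Consequently

$$\det DF_w(x)=\int\Delta(s_1,\dots,s_q)\,\nu_1(ds_1)\cdots\nu_q(ds_q)\ne0,\tag{8}$$

and the integrand has constant sign. The average of $DF_w$ along a segment has the same form, so it too is invertible. Hence $F_w$ is injective, and is a $C^1$ diffeomorphism onto an open set.

Suppose that $DF_w(x)v=(\int e^{\lambda_iT}d\nu)_i$ for a signed measure $\nu$ on $[0,t]$. By (7), replacing one argument of $\Delta$ in (8) by any point of $[0,t]$ increases its absolute value by a factor of at most $CN^{q-1}$. Cramer's rule gives

$$|v_l|\le CN^{q-1}\,\|\nu\|_{TV}/\|\nu_l\|_{TV}.\tag{9}$$

Apply this with $w=\omega^1$ and $\nu=(e^{c\omega}-e^{c\omega^1})dT$. Then $\|\nu\|_{TV}\le C\delta t^{1+\alpha}$, and $\|\nu_l\|_{TV}\ge t/(CN)$ while $|x|\le1$. Consider the differential equation

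$$\dot x=DF_{\omega^1}(x)^{-1}\big(I_t(\omega)-I_t(\omega^1)\big),\qquad x(0)=0.$$

By (9) and (4), its speed is at most $C\delta N^qt^\alpha\le C\delta$ while $|x|\le1$. For small $\delta$ it can therefore be solved for one unit of time. The endpoint $x=x(\omega)$ is the unique solution of

$$I_t(\omega^1+x\cdot b)=I_t(\omega),$$

and it satisfies $|x|\le C\delta N^qt^\alpha$.

The function $g=x\cdot b$ has

$$\|g\|_H\le C|x|\ell^{-1/2},\qquad \|g\|_\gamma\le C|x|\ell^{-\gamma},\qquad \Big|\int\dot g\,dw\Big|\le C|x|\ell^{-\gamma}\|w\|_\beta.$$

By (4), it also satisfies (6). Put $\omega'=\omega^1+x\cdot b$.

**Step 4: the state is preserved.** The preceding bounds and (4) give

$$\|\omega'-\omega\|_\gamma\le C\delta,\qquad\sup_{[0,t]}|\omega'-\omega|\le\varepsilon r,\qquad\text{where }\varepsilon=C\delta/N\le1/2.\tag{10}$$

For small $\delta$, the first bound implies $\omega'\in K_{2R}$.

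We have $\max_{\mathcal T}\omega>r(a^+-1)$. On a cell that is not high, both $\omega$ and $\omega'$ lie below $r(a^+-2)$. So $\theta_+$ lies in a high cell. The tents vanish on high cells, so (5) gives $\omega'\le\omega$ there, with equality at $\theta_+$. Thus $\omega'$ has the same maximum over $\mathcal T$ as $\omega$, attained only at $\theta_+$.

The minimum is treated symmetrically. Also $\omega'_t=\omega_t$, by (5) and because the tents vanish at $t$. Therefore

$$\omega'\in K_{2R}\cap\Omega_\theta,\qquad U_t^{\mathcal T}(\omega')=U_t^{\mathcal T}(\omega).\tag{11}$$

**Step 5: change of variables.** We claim that for Borel $\Phi\ge0$,

$$\int_{K^{a,\theta}}\Phi(\omega')\,P_{y+\zeta}(d\omega)\le e^{C\delta}P_{y+\zeta'}(\Phi).\tag{12}$$

The map $\omega\mapsto\omega^1$ is a deterministic translation that sends $P_{y+\zeta}$ to $P_{y+\zeta'+k}$. The density of the latter with respect to $P_{y+\zeta'}$ is

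$$\exp\Big(\int\dot k\,dw-\tfrac12\|k\|_H^2\Big),\qquad w=\omega^1-y-\zeta'.$$

For $\omega\in K^{a,\theta}$ we have $\|w\|_\beta\le C$, so this density is at most $e^{C\delta}$ by (6).

The tents are orthogonal in $H$. Under $P_{y+\zeta'}$, the path therefore decomposes as $\omega^\perp+v\cdot b$, where the $v_l$ are independent centred Gaussians of variance $\|b_l\|_H^{-2}$, independent of $\omega^\perp$. Let $p$ be the density of $v$.

The map $\omega^1\mapsto\omega'$ fixes $\omega^\perp$. It acts on $v$ by

$$v\longmapsto v'=v+x=F_{\omega^\perp}^{-1}\big(F_{\omega^\perp-k+\xi}(v)\big),$$

which is the restriction of a $C^1$ diffeomorphism between open sets. Its Jacobian is the ratio of the determinants (8) evaluated at the paths $\omega$ and $\omega'$. By (10) and the constant sign of the integrand, this ratio lies in $[e^{-C\delta},e^{C\delta}]$. Finally, (6) with $g=x\cdot b$ gives

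$$\frac{p(v)}{p(v')}=\exp\Big(\int\dot g\,dw+\tfrac12\|g\|_H^2\Big)\le e^{C\delta}.$$

Changing variables in $\mathbb R^q$ and then integrating over $\omega^\perp$ proves (12).

**Step 6: summation.** Put

$$\bar\psi_a(\omega)=\prod_{i=1}^N\big(1+\varepsilon-|\omega_{i\ell}/r-a_i|\big)^+.$$

By (10), $\psi_a(\omega)\le\bar\psi_a(\omega')$. Moreover $\sum_a\bar\psi_a\le(1+3\varepsilon)^N\le e^{C\delta}$.

For bounded continuous $f\ge0$, apply (12) to $\Phi=\bar\psi_a1_{K_{2R}\cap\Omega_\theta}f(U_t^{\mathcal T})$ and use (11). Summing over $\theta$ and $a$ gives

$$\int_{K_R}f(U^{\mathcal T}_t)\,dP_{y+\zeta}\le e^{C\delta}\int_{K_{2R}}f(U_t^{\mathcal T})\,dP_{y+\zeta'}.$$

The constant depends neither on $t$ nor on $\mathcal T$. Let the mesh of $\mathcal T$ tend to zero and use dominated convergence. ∎

## 5. Subtracting marginals

The next lemma adapts the entropy duality that Cattiaux and Léonard [CL] used to construct Nelson processes. We give the proof because we also need the last two functionals in (2).

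**Lemma 6.** *Let $f\in\mathcal C$, and let $\mu,\nu$ be finite positive measures with densities in $L^2(P_f)$. Suppose $\nu\preceq(1-\varepsilon)\mu$ for some $\varepsilon\in(0,1)$. Then there is a finite positive measure $\kappa\ll P_f$ such that*

$$\kappa(G)=\mu(G)-\nu(G)\qquad\text{for all }G\in\mathcal G.$$

*Proof.* We may assume $\mu\ne0$, so that $\mu(1)>\nu(1)$. Work under $P_f$, where $W=\omega-f$ is a Brownian motion generating the canonical filtration $(\mathcal F_t)$.

Write the density martingale of $\mu$ as $D^\mu_t=\mu(1)+\int_0^t\vartheta^\mu dW$. Apply Itô's formula to $(D^\mu+a)\log(D^\mu+a)$ and let $a\downarrow0$. This gives

$$e_\mu:=E\int_0^1(\vartheta_t^\mu)^2/D_t^\mu\,dt<\infty,$$

with the convention $0/0=0$. Define $D^\nu,\vartheta^\nu,e_\nu$ in the same way.

Fix $G\in\mathcal G$. Let $N_t=E[e^G|\mathcal F_t]$ and write $dN_t=N_tg_t\,dW_t$. Then

$$G=\log Ee^G+\int_0^1g\,dW-\frac12\int_0^1g^2dt.\tag{13}$$

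Since $G$ has all exponential moments, $\sup N$ and $\sup1/N$ have all moments. By the Burkholder–Davis–Gundy inequality, so does $\int g^2dt$.

We claim that $g_t$ is almost surely a function of $U_t$, for almost every $t$. Write $G=G'+G''$, where $G'$ is $\mathcal F_t$-measurable and $G''$ is a function of $U_t$ and the increments of $W$ after $t$. Then

$$\frac1{N_t}E\Big[\frac1h\int_t^{t+h}N_sg_s\,ds\,\Big|\,\mathcal F_t\Big]=\frac{E[e^{G''}(W_{t+h}-W_t)\,|\,\mathcal F_t]}{h\,E[e^{G''}|\mathcal F_t]}.$$

The right side is a function of $U_t$. Along a suitable sequence $h\downarrow0$, the left side converges to $g_t$, $dt\otimes P_f$-almost everywhere. This proves the claim.

Put $A=E\int_0^1g^2D^\mu dt$. The claim and the hypothesis give $E\int_0^1g^2D^\nu dt\le(1-\varepsilon)A$. Integrate (13) against $\mu-\nu$ and use Cauchy–Schwarz:

$$(\mu-\nu)(G)-(\mu-\nu)(1)\log Ee^G\le\sqrt A\,(\sqrt{e_\mu}+\sqrt{e_\nu})-\frac{\varepsilon A}2\le\frac{(\sqrt{e_\mu}+\sqrt{e_\nu})^2}{2\varepsilon}.$$

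Thus the linear functional $\Lambda=(\mu-\nu)/(\mu-\nu)(1)$ satisfies

$$\Lambda(G)-\log Ee^G\le C_0\qquad\text{for all }G\in\mathcal G,\tag{14}$$

with $C_0$ independent of $G$.

Let $\operatorname{Ent}$ denote relative entropy with respect to $P_f$. Its sublevel sets are weakly compact in $L^1(P_f)$. On each of them the map $\kappa\mapsto\kappa(G)$ is continuous, by truncation, the entropy inequality and the exponential moments of $G$.

Given $G_1,\dots,G_n\in\mathcal G$, define

$$\mathcal I(x)=\inf\{\operatorname{Ent}(\kappa):\ \kappa\text{ a probability},\ \kappa(G_i)=x_i\text{ for }i\le n\}.$$

This function is convex and lower semicontinuous, and the infimum is attained when finite. By the Gibbs variational formula, its Legendre transform is $a\mapsto\log E\exp(\sum a_iG_i)$. Fenchel–Moreau duality and (14) give $\mathcal I(\Lambda(G_1),\dots,\Lambda(G_n))\le C_0$.

Hence the compact sets $\{\kappa:\operatorname{Ent}(\kappa)\le C_0,\ \kappa(G)=\Lambda(G)\}$, indexed by $G\in\mathcal G$, have the finite intersection property. Multiply a common element by $(\mu-\nu)(1)$. ∎

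## 6. Proof of Proposition 4

The piecewise linear interpolations of $z$ converge to $z$ in $\|\cdot\|_\alpha$. We can therefore choose $\zeta_n\in\mathcal C$ with $z-\zeta_n$ piecewise linear and with $\|\zeta_n\|_\alpha$ tending to zero as fast as we wish. Each $P_{y+\zeta_n}$ is equivalent to $P_{y+z}$, with a square-integrable density.

Put $\varepsilon_n=2^{-n}$ and

$$\mu_n=e^{-6\varepsilon_n}1_{K_{2^n}}P_{y+\zeta_n}.$$

By Lemma 5, we can choose the $\zeta_n$ so that $\|\zeta_n\|_\alpha\le2^{-n}$ and

$$1_{K_{2^n}}P_{y+\zeta_n}\preceq e^{\varepsilon_n}1_{K_{2^{n+1}}}P_{y+\zeta_{n+1}}.$$

This says that $\mu_n\preceq e^{-2\varepsilon_n}\mu_{n+1}$. Lemma 6 gives positive measures $\kappa_n\ll P_{y+z}$ that agree on $\mathcal G$ with $e^{-\varepsilon_n}\mu_{n+1}-\mu_n$. Define

$$Q=\mu_1+\sum_{n\ge1}\big(\kappa_n+(1-e^{-\varepsilon_n})\mu_{n+1}\big).$$

All terms are positive, and their values on $\mathcal G$ telescope. Thus, for $G$ as in (2),

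$$Q(G)=\lim_n\mu_n(G)=\lim_ne^{-6\varepsilon_n}E\big[(1_{K_{2^n}}G)(W+y+\zeta_n)\big].$$

If $W+y\in K_{2^{n-1}}$, then $W+y+\zeta_n\in K_{2^n}$. By (3) and dominated convergence, the limit is $P_y(G)$. In particular, $Q$ is a probability measure.

Clearly $Q\ll P_{y+z}$. Conversely, $Q$ dominates a positive multiple of each $\mu_n$, and $\mu_n$ is equivalent to $P_{y+z}$ on $K_{2^n}$. By (3), $Q\sim P_{y+z}$. ∎

## 7. Proof of Theorem 1

**Construction on one period.** On $[t_j,t_{j+1}]$, let $W^j=W-W_{t_j}$ and

$$v=\sqrt{1-\rho^2}\,\sigma,\qquad y=\rho\int_{t_j}^\cdot\sigma\,dB-\frac12\int_{t_j}^\cdot\sigma^2ds,\qquad z=Z-Z_{t_j}.$$

The triple $e_j=(v,y,z)$ is $\mathcal E_{t_{j+1}}$-measurable. Almost surely, $y$ is Hölder of every order below $1/2$. The increments of $\log S$ and $\log S^\circ$ from time $t_j$ are $\int v\,dW^j+y+z$ and $\int v\,dW^j+y$, respectively.

For a path $x$ on this period with $x_{t_j}=0$, define its *local state* at time $t$ as

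$$\Big(x_t,\ \max_{[t_j,t]}x,\ \min_{[t_j,t]}x,\ \Big(\int_{t_j}^te^{\lambda_ks+x_s}ds\Big)_{k\le q}\Big).$$

Freeze $e=(v,y,z)$. Put $c^2=\int_{t_j}^{t_{j+1}}v^2ds$, and define $T$ by $\int_{t_j}^{T(s)}v^2=c^2s$. The map $x\mapsto c^{-1}x\circ T$ turns $\int v\,dW^j$ into a standard Brownian motion and preserves Hölder exponents. Proposition 4 therefore gives a density $D(e,W^j)>0$ such that

$$E\Big[D(e,W^j)\,G\Big(\int v\,dW^j+y+z\Big)\Big]=E\,G\Big(\int v\,dW^j+y\Big)\tag{15}$$

for all functionals $G$ of the form (2), written with the local state.

We can choose $D$ measurably in $e$. Countably many nonnegative $G$ suffice in (15). For each of them, both sides are Borel functions of $(e,D)\in C([t_j,t_{j+1}])^3\times L^1_+$, since they are increasing limits of the continuous functions obtained from $G\wedge n$. So the pairs $(e,D)$ with $D>0$ that satisfy (15) form a Borel set.

By the Jankov–von Neumann theorem [K, Theorem 18.1], a Borel subset of a product of Polish spaces has a universally measurable selection over its projection. After a change on a null set for the law of $e_j$, the selection is Borel, and it then has a jointly measurable version.

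**The measure $Q$, and part (a).** Put $D_j=D(e_j,W^j)$ and $\mathcal H_j=\mathcal E_1\vee\sigma(W_s:s\le t_j)$. Then $D_j$ is $\mathcal F_{t_{j+1}}$-measurable and $E[D_j|\mathcal H_j]=1$. Define

$$Q_j=\Big(\prod_{i<j}D_i\Big)P,\qquad Q=Q_J\sim P.$$

The measures $Q$ and $P$ agree on $\mathcal E_1$. Given $\mathcal E_1$, the log-increments over different periods are independent, both for $S$ under $Q$ and for $S^\circ$ under $P$. By (15), their local states have the same law at each fixed time. The vector in (a) is a function of one local state from each period. This proves (a).

**A transfer identity.** Let $S^j_t=S^\circ_t\exp(Z_{t\wedge t_j})$, the price with the noise frozen after $t_j$. The density of $Q_j$ is $\mathcal F_{t_j}$-measurable. Hence $(S^j_t)_{t\ge t_j}$ is a continuous $Q_j$-local martingale, with $d[S^j]=\sigma^2(S^j)^2dt$.

Let $\Phi$ be any of the functionals

$$f(Y_t),\qquad\int f(s,Y_s)\,ds,\qquad\int f(s,Y_s)\,dM_s,\qquad\int f(s,Y_s)\,d(-m_s),$$

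with all times in $[t_j,t_{j+1}]$ and with $f\ge0$ measurable for $\mathcal H_j\otimes\text{Borel}$. Then

$$E_Q\Phi(S)=E_{Q_j}\Phi(S^j).\tag{16}$$

To prove this, condition on $\mathcal H_j$. The state $Y_s$ is a function of $Y_{t_j}$ and the local state. If $\overline x$ is the running maximum of the log-increment, then

$$dM=1_{\{S_{t_j}e^{\overline x}>M_{t_j}\}}S_{t_j}e^{\overline x}\,d\overline x,$$

and there is a similar formula for $dm$. The identities (15) are equalities of finite measures, so they extend to Borel integrands. The $ds$-integrals follow by Fubini's theorem. This gives (16). The identity extends to signed $f$ whenever it is finite for $|f|$.

**Expected gains.** Let $h$ be as in (1). Put $\Psi(t,x,w)=\int_0^x\varphi(t,x',w)\,dx'$, where $w$ stands for $(M,m,V)$. The Itô formula for finite quadratic variation processes ([RV]; [CDR, §2]) says that the forward integral exists, as a limit uniform in time in probability, and that

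$$\begin{aligned}\Gamma_1(h)={}&\Psi(s',Y_{s'})-\Psi(s,Y_s)-\int_s^{s'}\partial_M\Psi\,dM-\int_s^{s'}\partial_m\Psi\,dm\\&-\int_s^{s'}\Big(\partial_t\Psi+\sum_ke^{\lambda_kt}S_t\,\partial_{V^k}\Psi+\frac12\sigma_t^2S_t^2\,\partial_x\varphi\Big)dt.\end{aligned}\tag{17}$$

That formula is proved by a pathwise Taylor expansion, so $\Psi$ may be random.

With $S^j$ in place of $S$, the right side of (17) is an Itô integral. Applying (16) term by term gives

$$E_Q\Gamma_1(h)=E_{Q_j}\int_s^{s'}\varphi(t,Y_t(S^j))\,dS^j_t=0,\tag{18}$$

provided that the terms are absolutely integrable under $Q_j$ and the stochastic integral is a true martingale. These conditions hold in the following two cases.

1. *The volatility $\sigma$ is bounded, and $\varphi$ and its first derivatives have a deterministic polynomial bound.* By (a), $M_{t_j}$ has all moments under $Q_j$. So does $\sup_tS^j_t$, because $\sigma$ is bounded. Every term in (17), and the bracket of the stochastic integral, is bounded by a polynomial in this supremum.

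2. *The function $\varphi$ vanishes for $M\ge n$ and has a deterministic $C^1$ bound on $[0,1]\times\mathcal B_n$.* Here $\mathcal B_n=[0,n]^3\times\prod_k[0,ne^{|\lambda_k|}]$ contains all states with $M\le n$. The terms and the bracket are bounded by $C(1+\int_s^{s'}1_{\{M<n\}}d[S^j])$. This is integrable, because $S^j$ is bounded until its maximum reaches $n$.

The classes $\mathcal A$ and $\mathcal A_{\rm pol}$ are stable under multiplication by $1_{(0,t]}$. So it suffices to prove (b) and (c) for $t=1$. Case 1 and linearity prove (c).

**Part (b).** Let $h\in\mathcal A$ satisfy $\Gamma(h)\ge-c_0$, where $c_0\ge0$. Let $A_{n,j}\in\mathcal F_{t_j}$ be the event that all functions $\varphi$ used by $h$ in periods $0,\dots,j$ have $C^1$ norm at most $L_n$ on $[0,1]\times\mathcal B_n$. Choose the constants $L_n$ so that $Q(A_{n,J-1})\to1$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put

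$$\chi^n_t=\chi(M_t-n)1_{A_{n,j}}\qquad\text{for }t\in(t_j,t_{j+1}].$$

By case 2, $E_Q\Gamma_1(\chi^nh)=0$.

The process $\chi^n$ is nonincreasing with values in $[0,1]$. Integrate by parts in the regularised integrals and pass to the uniform limit. This gives

$$\Gamma_1(\chi^nh)=\chi^n_1\Gamma_1(h)-\int_{(0,1)}\Gamma_t(h)\,d\chi^n_t\ge-c_0 .$$

With probability tending to one, $\chi^n\equiv1$. Fatou's lemma gives $E_Q\Gamma_1(h)\le0$. ∎

## 8. Proof of Theorem 2

Put $X_t=\log S_t+t/2=W_t+Z_t$. In both parts, $[X]_t=t$.

Suppose that $Q\ll P$ gives zero expected gains to the strategies in (i). For $F\in C_c^\infty(\mathbb R)$, Itô's formula yields

$$E_QF(X_t)=F(0)+\frac12\int_0^tE_QF''(X_s)\,ds.$$

By truncation this extends to $F(x)=e^{iux}$. Hence $X_t$ has law $N(0,t)$ under $Q$.

**(i)** The event $\{X_t>0\}=\{W_t>-\sqrt t\}$ belongs to $\mathcal F^W_t$. By backward martingale convergence and Blumenthal's law, $E[dQ/dP\,|\,\mathcal F_t^W]\to1$ in $L^1$ as $t\downarrow0$. Therefore

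$$Q(X_t>0)\to P(W_1>-1)>1/2.$$

This contradicts $X_t\sim N(0,t)$.

**(ii)** The marginals of $S$ under $Q$ are lognormal, so $\sup_tE_QS_t^2<\infty$. Fix $s<1$, $\psi\in C_c^\infty(s,1)$ and $F\in C_b^\infty(\mathbb R^n)$. Let $p=(p_1,\dots,p_n)$ have components in the span of the functions $e^{kt}$, $k\ge0$. The strategy

$$h_t=\psi(t)F\Big(\int_0^tp(r)S_r\,dr\Big)$$

belongs to $\mathcal A_{\rm pol}$ for some $q$. It is $C^1$ in time and vanishes at both endpoints, so $E_Q\int_0^1S_t\dot h_t\,dt=0$.

By the Stone–Weierstrass theorem, we may let $p$ converge uniformly to any continuous $w$ that vanishes on $[s,1]$. Dominated convergence gives

$$\int_s^1\psi'(t)\,E_Q\Big[S_t\,F\Big(\int_0^sw(r)S_r\,dr\Big)\Big]dt=0.$$

The expectation is continuous in $t$, and is therefore constant on $[s,1]$. The variables $\int_0^swS\,dr$ generate $\sigma(S_r:r\le s)$. Hence $S$ is a $Q$-martingale in its own filtration.

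It follows that $W+Z$ is a $P$-semimartingale in its own filtration. For $Z=B^H$ with $1/2<H\le3/4$, this is false by [Ch1]. ∎

## 9. Proof of Theorem 3

The proof uses the successive approximation familiar from the open mapping theorem.

Choose dates $0=t_0<\dots<t_J=1$ with mesh at most $\tau$. Fix $j$ and write $E_j$ for conditional expectation given $\mathcal F_{t_j}$. Regard $X=(S_t-S_{t_j})_{t\in[t_j,t_{j+1}]}$ as a random element of the separable Banach space of continuous paths starting at $0$. Put $r=1\wedge\operatorname{dist}(S_{t_j},O^c)$. Almost surely, the conditional support of $X$ contains the open ball of radius $r$ about $0$.

Start with

$$d_0=\frac r{4(1+\|X\|)},\qquad v_0=-E_j[d_0X],$$

so that $\|v_0\|\le r/4$.

Suppose that $\|v_{n-1}\|\le2^{-(n-1)}r/4$. Then $2^nv_{n-1}$ lies in the conditional support, so the event

$$A_n=\{\|X-2^nv_{n-1}\|<r/4\}$$

has positive conditional probability. Set

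$$d_n=2^{-n}\frac{1_{A_n}}{E_j1_{A_n}},\qquad v_n=v_{n-1}-E_j[d_nX].$$

Then $\|v_n\|\le2^{-n}r/4$, and the induction continues.

The sum $d=\sum_{n\ge0}d_n$ is strictly positive and satisfies

$$1\le E_jd\le5/4,\qquad E_j[d\|X\|]\le1,\qquad E_j[dX]=-\lim_nv_n=0.$$

Put $D_j=d/E_jd$, which is $\mathcal F_{t_{j+1}}$-measurable, and let $Q=(\prod_jD_j)P$. Then $Q\sim P$. On every period, $E_Q\|X\|\le1$ and $E_Q[X|\mathcal F_{t_j}]=0$.

Let $h$ be as in the theorem. Its restriction to $(t_j,t_{j+1}]$ is $\mathcal F_{t_j}$-measurable. For $t$ in this period, integration by parts gives

$$\Gamma_t(h)-\Gamma_{t_j}(h)=h_t\cdot X_t-\int_{(t_j,t)}X_s\cdot dh_s .$$

This is an $\mathcal F_{t_j}$-measurable linear functional of $X$, with norm bounded by a constant. Its $Q$-expectation is therefore zero. Summing over the periods completes the proof. ∎

## References

[AS] A. Arandjelović, U. Schmock, *Algorithmic trading and stochastic integration*, arXiv:2609.31578.

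[B] C. Bender, *Simple arbitrage*, Ann. Appl. Probab. 22 (2012), 2067–2085.

[BSV1] C. Bender, T. Sottinen, E. Valkeila, *Pricing by hedging and no-arbitrage beyond semimartingales*, Finance Stoch. 12 (2008), 441–468.

[BSV2] C. Bender, T. Sottinen, E. Valkeila, *Fractional processes as models in stochastic finance*, arXiv:1004.3106.

[CDR] R. Coviello, C. Di Girolami, F. Russo, *On stochastic calculus related to financial assets without semimartingales*, arXiv:1102.2050.

[Ch1] P. Cheridito, *Mixed fractional Brownian motion*, Bernoulli 7 (2001), 913–934.

[Ch2] P. Cheridito, *Arbitrage in fractional Brownian motion models*, Finance Stoch. 7 (2003), 533–553.

[CKT] C. Cuchiero, I. Klein, J. Teichmann, *A fundamental theorem of asset pricing for continuous time large financial markets in a two filtration setting*, arXiv:1705.02087.

[CL] P. Cattiaux, C. Léonard, *Large deviations and Nelson processes*, Forum Math. 7 (1995), 95–115.

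[DS] F. Delbaen, W. Schachermayer, *A general version of the fundamental theorem of asset pricing*, Math. Ann. 300 (1994), 463–520.

[DZ] Y. Dolinsky, J. Zouari, *Market delay and G-expectations*, arXiv:1709.09442.

[FWY] H. Föllmer, C.-T. Wu, M. Yor, *On weak Brownian motions of arbitrary order*, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000), 447–487.

[GRS] P. Guasoni, M. Rásonyi, W. Schachermayer, *Consistent price systems and face-lifting pricing under transaction costs*, Ann. Appl. Probab. 18 (2008), 491–520.

[IS] T. Ichiba, Q. Shi, *Unbiased rough integrators and no free lunch in rough-path-based market models*, arXiv:2509.14529.

[JPS] R. Jarrow, P. Protter, H. Sayit, *No arbitrage without semimartingales*, Ann. Appl. Probab. 19 (2009), 596–616.

[K] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[RV] F. Russo, P. Vallois, *Elements of stochastic calculus via regularization*, Séminaire de Probabilités XL, Springer, 2007, 147–185.

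[SV] A. Schied, I. Voloshchenko, *Pathwise no-arbitrage in a class of delta hedging strategies*, Probab. Uncertain. Quant. Risk 1 (2016), Paper 3.
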